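\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title{Centralisers and quasi-semiregular elements in primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation is quasi-semiregular if it fixes exactly one point and its other cycles have a common length. Giudici, Morgan and Praeger found the O'Nan--Scott types in which such elements occur, and gave existence criteria for the maximal groups of simple diagonal and product action type.

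We give a short proof of their theorem. Their separate calculations of fixed points are replaced by one principle: the centraliser of a quasi-semiregular element fixes a point. The same argument yields a criterion for every group of simple diagonal type. We also show, without any classification or computation, that $2$-transitive affine groups of degree at least three contain quasi-semiregular elements.
\end{abstract}

\section{Introduction}

All groups in this paper are finite, and permutation groups have degree at least two. A permutation is \emph{quasi-semiregular} if it has exactly one fixed point and all its other cycles have the same length.

\medskip
\noindent{\bf 1.1 Quasi-semiregular elements in graphs and groups.}\quad
The notion comes from work of Kutnar, Malni\v{c}, Mart\'{i}nez and Maru\v{s}i\v{c} \cite{KMMM} on strongly regular graphs. Arc-transitive graphs with such an automorphism were later studied for valencies three and four in \cite{FHKKM}, and for prime valency in \cite{YFZJ}. Giudici, Morgan and Praeger \cite{GMP} took up the existence question for primitive groups. They use the division of these groups into eight types (see \cite[Section 3]{Praeger}): affine (HA), almost simple (AS), simple and compound holomorph (HS, HC), twisted wreath (TW), simple and compound diagonal (SD, CD), and product action (PA). Our purpose is to give a simpler proof of their main theorem.

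\begin{thm}[{\cite[Theorem 1.1]{GMP}}]\label{thm:main}
A primitive group with a quasi-semiregular element has type HA, AS, PA, SD or CD. In addition, the following hold.
\begin{enumerate}[(a)]
\item The maximal group of type SD with socle $T^k$ has a quasi-semiregular element if and only if $k$ is a prime not dividing $|T|$.
\item Let $H\leqslant\Sym(\Delta)$ have type AS or SD. Then $H\wr\Sym(\ell)$, in product action on $\Delta^\ell$, has a quasi-semiregular element if and only if $H$ has one on $\Delta$.
\end{enumerate}
\end{thm}

\noindent{\bf 1.2 Centralisers in place of coordinates.}\quad
The proof in \cite[Section 5]{GMP} has four separate arguments, for product actions and for types SD, TW and HS, with type HC deduced from the first and last. Each chooses coordinates for the point set and constructs a second fixed point. Three of them call on Thompson's theorem on fixed-point-free automorphisms.

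We never construct a second fixed point. If $x$ has prime order and fixes only $\alpha$, then its centraliser fixes $\alpha$. Hence every non-nilpotent subgroup normalised by $x$ meets the stabiliser of $\alpha$ nontrivially (Lemma~\ref{lem:key}). This rules out types HS, HC and TW together, without reference to their construction. The subgroup need not be normal or transitive, and applying the lemma to part of the socle gives the necessity in (a). Sufficiency is a count modulo $k$ inside one coset, and (b) needs only one element of the centraliser. Apart from the O'Nan--Scott Theorem, the only result quoted is Thompson's. It is used once, and the case we need is itself implied by Theorem~\ref{thm:main} (Remark~\ref{rem:thompson}).

The ingredients are classical. For a normal subgroup, Lemma~\ref{lem:key}(3) is the usual Frobenius kernel argument, familiar also in the setting of graphs; compare \cite{FHKKM,YFZJ}. The count in a coset is standard in coprime action. Multiplying the commuting conjugates of an element is the device used for type TW in \cite[Theorem 5.9]{GMP}, and Baumeister, H\"ahndel, Magaard, M\"oller and Waldecker \cite{BHMMW} combine it with a bound on centralisers in their study of groups of fixity four. For much more on fixed points of elements of prime order in primitive groups, see Burness and Guralnick \cite{BG}.

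\medskip
\noindent{\bf 1.3 Further results.}\quad
The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:reduction}. The condition in (a) does not suffice for non-maximal groups \cite[Remark 5.6]{GMP}, and Corollary~\ref{cor:sd} supplies the missing condition.

Section~\ref{sec:affine} is independent of this and shortens a second proof in \cite{GMP}. Call a transitive group \emph{$\frac32$-transitive} if the orbits of a point-stabiliser on the other points have a common length greater than one.

\begin{thm}[{\cite[Theorem 1.2]{GMP}}]\label{thm:affine}
If an affine group is $\frac32$-transitive, then it has a quasi-semiregular element.
\end{thm}

For $2$-transitive groups, the original proof goes through the lists of Huppert and Hering and uses {\sc Magma}. We replace it by a paragraph about a Sylow subgroup. For the other groups we also avoid computation, but like \cite{GMP} we rely on the classification by Liebeck, Praeger and Saxl \cite{LPS}. This leaves the following question.

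\begin{problem}
Prove Theorem~\ref{thm:affine} without the Classification of the Finite Simple Groups.
\end{problem}

We do not revisit the results of \cite{GMP} on alternating and sporadic socles.

\section{Preliminaries}

Every nonidentity power of a quasi-semiregular element has exactly one fixed point. Conversely, the nontrivial cycles of an element of prime order all have the same length. Thus \emph{a permutation group has a quasi-semiregular element if and only if it has an element of prime order with exactly one fixed point}. We use this throughout.

\begin{thm}[{Thompson \cite[Theorem 1]{Thompson}}]\label{thm:thompson}
A finite group that admits an automorphism of prime order fixing only the identity is nilpotent.
\end{thm}

\begin{lem}\label{lem:key}
Let $x\in\Sym(\Omega)$ have prime order $p$ and a unique fixed point $\alpha$. Then:
\begin{enumerate}[(1)]
\item $p$ does not divide $|\Omega|$;
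\item every permutation of $\Omega$ commuting with $x$ fixes $\alpha$;
\item if $x$ normalises a non-nilpotent subgroup $M$ of $\Sym(\Omega)$, then $M_\alpha\neq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $|\Omega|\equiv1\pmod p$, and (2) because the centraliser of $x$ preserves the set of fixed points of $x$. In (3), conjugation by $x$ is an automorphism of $M$ of order $1$ or $p$, so $C_M(x)\neq1$ by Theorem~\ref{thm:thompson}. By (2), $C_M(x)\leqslant M_\alpha$.
\end{proof}

\section{The reduction theorem}\label{sec:reduction}

All we need to know about a group of type HS, HC or TW is that it has a regular normal subgroup which is a direct product of nonabelian simple groups. For type SD we use the following notation.

\begin{defn}\label{def:sd}
Let $N=T^k$, where $T$ is nonabelian simple and $k\geqslant2$, and let $\Omega$ be the set of right cosets of $D=\{(t,\ldots,t)\mid t\in T\}$ in $N$. The group $A=\Aut(T)\times\Sym(k)$ acts on $N$ by automorphisms, with $\Aut(T)$ acting on all entries simultaneously and $\Sym(k)$ permuting the entries. It preserves $D$, and so permutes $\Omega$. The \emph{maximal group of type SD} is $W=NA=T^k.(\Out(T)\times\Sym(k))$, where $N$ acts by right multiplication. The stabiliser in $W$ of the point $D$ is $A$.
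\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:key}(3), a regular normal subgroup of a group with a quasi-semiregular element is nilpotent. This excludes types HS, HC and TW, and proves the first assertion.

\medskip
(a) Let $x\in W$ have prime order $p$ and a unique fixed point, which after conjugation we may take to be $D$. Now $\langle x\rangle$ permutes the $k$ simple factors of $N$ by conjugation. Let $M$ be the product of the factors in one orbit. By Lemma~\ref{lem:key}(3), $M\cap D\neq1$. A nonidentity element of $D$ has all its entries nontrivial, so the orbit contains all $k$ factors. Since $k\geqslant2$, we have $k=p$. By Lemma~\ref{lem:key}(1), this prime does not divide $|\Omega|=|T|^{k-1}$.

Conversely, let $k$ be a prime not dividing $|T|$, and let $\sigma\in\Sym(k)$ be a $k$-cycle. A coset fixed by $\sigma$ is a $\sigma$-invariant subset of $N$ whose size $|T|$ is coprime to $k$. It therefore contains an element of $C_N(\sigma)=D$, and so equals $D$. Thus $\sigma$ is quasi-semiregular.

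\medskip
(b) The fixed point set of an element of the base group $H^\ell$ is given by
\begin{equation}\label{eq:fix}
\mathrm{Fix}(h_1,\ldots,h_\ell)=\mathrm{Fix}(h_1)\times\cdots\times\mathrm{Fix}(h_\ell).
\end{equation}
So if $h\in H$ has prime order and a unique fixed point, the same is true of $(h,\ldots,h)$.

Conversely, let $x\in H\wr\Sym(\ell)$ have prime order $p$ and a unique fixed point $\alpha$. Suppose that $x\notin H^\ell$. Then some direct factor $S$ of $\Sym(\Delta)^\ell$, acting on a single coordinate, has $p$ distinct conjugates under $\langle x\rangle$. Choose $s\in S$ moving $\alpha$. The elements $s,s^x,\ldots,s^{x^{p-1}}$ act on different coordinates, so they commute, and their product moves $\alpha$. As $x$ permutes them cyclically, their product commutes with $x$, contrary to Lemma~\ref{lem:key}(2). Hence $x=(h_1,\ldots,h_\ell)\in H^\ell$. By \eqref{eq:fix}, $h_1$ has a unique fixed point. In particular $h_1\neq1$, so $h_1$ has order $p$.
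\end{proof}

\begin{rem}\label{rem:thompson}
We applied Lemma~\ref{lem:key}(3) only to direct products $M$ of nonabelian simple groups. If $x$ moves a simple factor $S$ of $M$, then $ss^x\cdots s^{x^{p-1}}$ is a nonidentity element of $C_M(x)$ whenever $1\neq s\in S$. Otherwise $x$ acts on each factor. So Theorem~\ref{thm:thompson} is needed only for simple groups, exactly as in \cite{GMP}.

Any proof of Theorem~\ref{thm:main} also establishes this case of Thompson's theorem. Indeed, an automorphism of prime order of a nonabelian simple group $T$ fixing only the identity would be a quasi-semiregular element of $T\rtimes\Aut(T)$, which is primitive of type HS on $T$.
\end{rem}

The groups of type SD are the groups $G$ with $N\leqslant G\leqslant W$ that permute the simple factors of $N$ primitively. A further use of the centraliser extends part (a) to all of them.

\begin{cor}\label{cor:sd}
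With the notation of Definition~\ref{def:sd}, a group $G$ of type SD has a quasi-semiregular element if and only if $k$ is a prime not dividing $|T|$ and $G\cap\Sym(k)\neq1$.
\end{cor}

\begin{proof}
If $G$ has such an element, then some $x=(\varphi,\sigma)\in G\cap A$ of prime order $p$ fixes only $D$. By the proof of (a), $k=p$ does not divide $|T|$, and $x$ permutes the simple factors cyclically. For $t$ in the first factor, the $|T|$ products $tt^x\cdots t^{x^{p-1}}$ are distinct and commute with $x$. By Lemma~\ref{lem:key}(2) they lie in $D$, so they exhaust $D$. Thus $x$ centralises $D$, which means that $\varphi=1$ and $x\in\Sym(k)$.

Conversely, suppose that the conditions hold. Then $G\cap\Sym(k)$ is a nontrivial normal subgroup of the primitive group induced by $G\cap A$ on the simple factors. It is therefore transitive, and contains a $k$-cycle by Cauchy's Theorem. This element is quasi-semiregular by the proof of (a).
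\end{proof}

\section{Affine groups}\label{sec:affine}

In this section $G=V\rtimes H$, where $V=\mathbb F_q^d$ with $q$ prime and $H\leqslant\GL(V)$. An element $x\in H$ of prime order is quasi-semiregular precisely when its fixed space $C_V(x)$ is zero.

\subsection{$2$-transitive affine groups}

The use of prime divisors of the cyclotomic value $\Phi_d(q)$ for these groups is familiar from Hering's work \cite{Hering}. Here any prime divisor will do, so there are no exceptional degrees.

\begin{prop}\label{prop:2trans}
If $G$ is $2$-transitive and $|V|\geqslant3$, then $G$ has a quasi-semiregular element.
\end{prop}

\begin{proof}
We have $\Phi_d(q)>1$: if $d=1$ then $q\geqslant3$, and otherwise $|q-\zeta|>1$ for each primitive $d$th root of unity $\zeta$. Let $p$ be a prime dividing $\Phi_d(q)$, let $p^a$ be the $p$-part of $q^d-1$, and let $P$ be a Sylow $p$-subgroup of $H$. For $v\neq0$ we have $|H:H_v|=q^d-1$, so $p^a$ divides $|P:P_v|$. In particular $P\neq1$, and we may choose $x\in Z(P)$ of order $p$.

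Let $e=\dim C_V(x)$, so that $e<d$. Since $C_V(x)\setminus\{0\}$ is a union of $P$-orbits, $p^a$ divides $q^e-1$. If $e>0$, then $f=\gcd(d,e)$ is a proper divisor of $d$ and $p^a$ divides $q^f-1$. But $(q^f-1)\Phi_d(q)$ divides $q^d-1$, so $p^{a+1}$ divides $q^d-1$, a contradiction. Hence $C_V(x)=0$.
\end{proof}

\subsection{$\frac32$-transitive affine groups}

We quote two results. Wielandt \cite[Theorem 10.4]{Wielandt} showed that an imprimitive $\frac32$-transitive group is a Frobenius group. The second is the classification in \cite{LPS}, with its three soluble cases merged.

\begin{thm}[{\cite[Corollary 2]{LPS}}]\label{thm:LPS}
If $G$ is $\frac32$-transitive, then $H$ is transitive on $V\setminus\{0\}$, or is semiregular on $V\setminus\{0\}$, or is soluble, or has a normal subgroup $\SL(2,5)$.
\end{thm}

The comparison of stabilisers below is of the kind used by Passman \cite{Passman} for imprimitive linear groups.

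\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Note that $H\neq1$, so $|V|\geqslant3$. If $G$ is a Frobenius group, then any element of prime order in $H$ will do. If $G$ is $2$-transitive, then Proposition~\ref{prop:2trans} applies. By the two results just quoted, we may therefore assume that $H$ is irreducible and has an abelian normal subgroup $B\neq1$, namely a term of its derived series or the centre of $\SL(2,5)$. By Clifford's Theorem, $V=V_1\oplus\cdots\oplus V_n$, where the $V_i$ are the homogeneous components for $B$ and are permuted by $H$.

If $n=1$, take $x\in B$ of prime order. The space $C_V(x)$ is a $B$-submodule. Were it nonzero, $x$ would act trivially on one irreducible $B$-submodule, hence on all of them and so on $V$. Thus $C_V(x)=0$.

Now let $n\geqslant2$, and take nonzero $u\in V_i$ and $w\in V_j$ with $i\neq j$. The stabiliser $H_{u+w}$ preserves $\{u,w\}$, so contains $H_u\cap H_w$ with index at most two. Since $|H_u|=|H_{u+w}|$, this intersection also has index at most two in $H_u$. Hence an element $y\in H_u$ of odd order fixes $w$. Varying $w$, we see that $y$ is trivial on every $V_j$ with $j\neq i$. Exchanging the roles of $u$ and $w$ shows that $y$ is trivial on $V_i$ too, so $y=1$. Thus $H_u$ is a $2$-group, and hence so is the stabiliser of every nonzero vector. Any element of odd prime order in $H$ is therefore quasi-semiregular. If there is none, then $H$ is a $2$-group, and a central involution $x$ satisfies $C_V(x)=0$ by irreducibility.
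\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMMW}
B.~Baumeister, P.~H\"ahndel, K.~Magaard, C.~M\"oller and R.~Waldecker, Finite permutation groups that act with fixity $4$, arXiv:2609.00733.

\bibitem{BG}
T.~C.~Burness and R.~M.~Guralnick, Fixed point ratios for finite primitive groups and applications, arXiv:2112.03967.

\bibitem{FHKKM}
Y.-Q.~Feng, A.~Hujdurovi\'c, I.~Kov\'acs, K.~Kutnar and D.~Maru\v{s}i\v{c}, Quasi-semiregular automorphisms of cubic and tetravalent arc-transitive graphs, \emph{Appl. Math. Comput.} 353 (2019), 329--337.

\bibitem{GMP}
M.~Giudici, L.~Morgan and C.~E.~Praeger, Finite permutation groups with quasi-semiregular elements, arXiv:2507.12866.

\bibitem{Hering}
C.~Hering, Transitive linear groups and linear groups which contain irreducible subgroups of prime order, \emph{Geom. Dedicata} 2 (1974), 425--460.

\bibitem{KMMM}
K.~Kutnar, A.~Malni\v{c}, L.~Mart\'{i}nez and D.~Maru\v{s}i\v{c}, Quasi $m$-Cayley strongly regular graphs, \emph{J. Korean Math. Soc.} 50 (2013), 1199--1211.

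\bibitem{LPS}
M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl, The classification of $\frac32$-transitive permutation groups and $\frac12$-transitive linear groups, \emph{Proc. Amer. Math. Soc.} 147 (2019), 5023--5037.

\bibitem{Passman}
D.~S.~Passman, Exceptional $\frac32$-transitive permutation groups, \emph{Pacific J. Math.} 29 (1969), 669--713.

\bibitem{Praeger}
C.~E.~Praeger, The inclusion problem for finite primitive permutation groups, \emph{Proc. London Math. Soc.} (3) 60 (1990), 68--88.

\bibitem{Thompson}
J.~G.~Thompson, Finite groups with fixed-point-free automorphisms of prime order, \emph{Proc. Nat. Acad. Sci. U.S.A.} 45 (1959), 578--581.

\bibitem{Wielandt}
H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\bibitem{YFZJ}
F.-G.~Yin, Y.-Q.~Feng, J.-X.~Zhou and A-H.~Jia, Prime-valent symmetric graphs with a quasi-semiregular automorphism, arXiv:2107.14479.

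\end{thebibliography}

\end{document}
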